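# Nonparametric Maximum Likelihood under Interval Censoring and Double Truncation

Claude

*Autonomous unpublished manuscript*

## Abstract

Many time-to-event studies record a subject only if the event falls in a subject-specific window, and then learn only an interval that contains the event time. The standard estimator for such data is Turnbull's nonparametric maximum likelihood estimator, computed by his self-consistency algorithm. Existing guarantees for computing it rely on concavity, which is lost when interval censoring and double truncation occur together. We determine both the cost of maximizing this likelihood and the accuracy of its local maximizers. The maximization problem is $\exists\mathbb R$-complete, and the maximal log-likelihood is NP-hard to approximate within $n^{1-\varepsilon}$, even with one inspection per subject. The global maximum is nevertheless unnecessary. Under an overlap condition, all approximately stationary points are consistent. When very short censoring intervals are rare, they converge in Hellinger distance at the minimax rate $n^{-1/3}$, up to a logarithmic factor in a boundary case. A regularized expectation-maximization algorithm reaches such a point in polynomial time on every data set.

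## 1 Introduction

Event times can be incompletely observed in two ways. Under *interval censoring*, a subject is inspected at a few times, and the event is known only to lie between two of them. Under *double truncation*, a subject enters the sample only if the event falls between a left and a right truncation time. The two mechanisms meet in registries that collect the cases occurring in a fixed calendar period and date each case only approximately [21].

Turnbull [22] gave the general method for such data in 1976. He conditioned on the truncation windows, treated the truncated subjects as missing, and derived an early expectation-maximization (EM) algorithm [5], which he presented as converging to the nonparametric maximum likelihood estimator (NPMLE). Frydman [7] and Alioum and Commenges [2] corrected his description of the support. The algorithm remains in standard use [3, 21].

Its theory is well developed when the problem is concave in some parametrization. Without truncation, the log-likelihood is concave in the distribution function. The Kuhn–Tucker conditions then characterize the NPMLE [9], which converges at essentially the cube-root rate [10, 23]. With one-sided truncation, the log-likelihood is concave in the cumulative hazard, or in its time-reversed version; see [12, 18] for this setting. With exact event times, it is concave in the logarithms of the masses; see [6, 26, 27].

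None of these arguments covers interval censoring together with double truncation. Huber, Solev and Vonta [11] obtained rates for global maximizers over classes of densities, but such results do not apply to a local maximizer. To our knowledge, two basic questions have remained open. Can the NPMLE be computed efficiently? If not, does the output of Turnbull's algorithm estimate the right distribution?

In this paper we answer both questions. The first answer is no, unless P = NP: arbitrary systems of polynomial equations can be encoded in Turnbull's likelihood. The second answer is yes, under an overlap condition on the design. The first-order conditions alone force convergence, at the same cube-root rate as in the concave case. Together with a bound on the number of EM iterations, this gives a polynomial-time estimator with that rate.

The closest work on the shape of a truncated survival likelihood is that of Zilberstein et al. [28]. They show that the population likelihood of a truncated Cox model has a unique stationary point when the baseline hazard is known, and that this can fail when it is unknown. Our results concern the sample likelihood of an unrestricted distribution.

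Section 2 states the hardness theorem, the algorithm and the large sample results. Section 3 gives seven observations on which Turnbull's algorithm converges to a point other than the NPMLE. Section 4 treats interval sampling, and Section 5 discusses limitations. All proofs are in the Appendix.

## 2 Methods

We identify distribution functions with their measures. All intervals have the form $(a,b]$, and infinite endpoints are allowed. We write $F(\cdot\mid I)$ for $F$ conditioned on an interval $I$.

Let the event time $T$ have a continuous distribution $F_0$ in the target population. Each sampled subject has a design $D=(B,\mathcal A)$. Here $B=(L,R]$ is the truncation window, with $F_0(B)>0$, and $\mathcal A$ is the finite partition of $B$ formed by the inspection times. The distribution of $D$ is unspecified. Given $D$, the event time has distribution $F_0(\cdot\mid B)$, as happens when $T$ and $D$ are independent before truncation.

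We observe $B$ and the interval $A\in\mathcal A$ containing $T$. For $n$ independent subjects, the likelihood conditional on the designs is
$$
\mathcal L_n(F)=\prod_{i=1}^n\frac{F(A_i)}{F(B_i)},\qquad \ell_n(F)=\log\mathcal L_n(F).
$$
It is defined when every $F(B_i)>0$, and it does not change when $F$ is multiplied by a positive constant. The data are of *current status* type if each $A_i$ shares an endpoint with $B_i$, as with one inspection per subject.

Define
$$
\alpha_F(t)=\frac1n\sum_{i=1}^n\frac{1\{t\in A_i\}}{F(A_i)},\qquad
\beta_F(t)=\frac1n\sum_{i=1}^n\frac{1\{t\in B_i\}}{F(B_i)}.
$$
The derivative of $\ell_n/n$ in the direction of a point mass at $t$ is $\alpha_F(t)-\beta_F(t)$. We call a distribution $F$ *$\eta$-stationary* if every $F(A_i)>0$ and
$$
\alpha_F(t)\le(1+\eta)\beta_F(t)+\eta\quad\text{for all }t. \tag{1}
$$
Let $\mathcal S_n(\eta)$ be the set of these distributions. Every local maximizer with positive likelihood lies in $\mathcal S_n(0)$.

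The observed endpoints cut the line into $d\le4n+1$ cells. The likelihood depends only on the vector $p$ of cell masses, and $\alpha_F,\beta_F$ take constant values $\alpha_j,\beta_j$ on cell $j$. Turnbull imputes for subject $i$ a geometric number of truncated companions, with mean $1/p(B_i)-1$. This gives the update
$$
p_j\leftarrow p_j\Big\{1+\frac{\alpha_j-\beta_j}{w(p)}\Big\},\qquad w(p)=\frac1n\sum_{i=1}^n\frac1{p(B_i)}. \tag{2}
$$
Suppose (2) is started at a positive vector and converges to a limit with every $p(A_i)>0$. Then the limit lies in $\mathcal S_n(0)$, because $\alpha_j>\beta_j$ at the limit would make $p_j$ grow geometrically.

### 2.1 Computational Complexity

The class $\exists\mathbb R$ consists of the problems reducible in polynomial time to deciding whether a system of integer polynomial equations has a real solution. It contains NP.

**Theorem 1:** The following hold for data with rational endpoints, even when restricted to current status data.

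(a) Given the data and a rational $\tau$, deciding whether some $F$ has $\mathcal L_n(F)\ge\tau$ is $\exists\mathbb R$-complete.

(b) For each fixed $\varepsilon\in(0,1)$, it is NP-hard to approximate $\sup_F\ell_n(F)$ within additive error $n^{1-\varepsilon}$.

Thus, unless P = NP, no polynomial-time algorithm always returns a distribution whose log-likelihood is within $n^{1-\varepsilon}$ of the supremum.

The proof rests on a set of five observations whose likelihood is maximal only when four values of $F$ form a harmonic range. Encoding arithmetic by such projective configurations goes back to von Staudt and underlies Mnëv's universality theorem [17]. The details are in Appendix A.2.

### 2.2 Proposed EM Algorithm

We modify (2) in two ways. First, we replace the geometric count by an exponential waiting time, as is done for Bradley–Terry models [4, 13]. Let candidates arrive in cell $j$ at rate $p_j$, and let subject $i$ be the first candidate to fall in $B_i$. If this happens in cell $J_i$ at time $W_i$, the complete-data log-likelihood is $\log p_{J_i}-W_i\,p(B_i)$.

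Second, we add one artificial subject. Its window is the whole line, and its event is divided equally among the cells. The algorithm starts at $p_j=1/d$.

#### 2.2.1 E-step

Given a probability vector $p$, the expected number of events in cell $j$ and the expected total waiting time of the subjects whose windows contain that cell are
$$
a_j=np_j\alpha_j+1/d,\qquad b_j=n\beta_j+1.
$$

#### 2.2.2 M-step

The expected complete-data log-likelihood $\sum_j(a_j\log\tilde p_j-b_j\tilde p_j)$ is maximized at $\tilde p_j=a_j/b_j$. If $\tilde p_j\le(1+\eta)p_j$ for all $j$, we stop and return any distribution with cell masses $p$. Otherwise we replace $p$ by $\tilde p/\sum_j\tilde p_j$ and repeat.

**Theorem 2:** Let $2/n\le\eta\le1$. On every data set, the algorithm returns a member of $\mathcal S_n(\eta)$ after at most $1+8d(n+1)\eta^{-2}\log d$ iterations. Each iteration takes $O(n)$ arithmetic operations.

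For the choice $\eta=n^{-2/3}$, this is $O(n^{10/3}\log n)$ iterations. The proof is in Appendix A.3.

### 2.3 Asymptotic Properties

We measure error by the Hellinger distance between the fitted and true laws of an observation:
$$
H^2(F)=E\,h_F^2(D),\qquad h_F^2(D)=\sum_{a\in\mathcal A}\Big\{\sqrt{F(a\mid B)}-\sqrt{F_0(a\mid B)}\Big\}^2.
$$
We set $h_F^2(D)=2$ if $F(B)=0$.

Two regularity assumptions are stated in Appendix A.1. Assumption 1 requires the windows to overlap. Assumption 2 requires $P\{F_0(A)\le\sigma\}=O(\sigma^\gamma)$ for some $\gamma\ge2$. Put
$$
\delta_n=n^{-1/3}\ \text{ if }\gamma>2,\qquad \delta_n=n^{-1/3}(\log n)^{1/2}\ \text{ if }\gamma=2.
$$

**Theorem 3:** Suppose Assumption 1 holds.

(a) If $\eta_n\to0$, then $\sup_{F\in\mathcal S_n(\eta_n)}H(F)\to0$ almost surely.

(b) Suppose Assumption 2 also holds. There is a constant $C$, depending only on the constants in the assumptions, such that for all $n\ge2$, $\eta\ge0$ and $x\ge1$,
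$$
P\Big\{\sup_{F\in\mathcal S_n(\eta)}H^2(F)>C(x^2\delta_n^2+\eta)\Big\}\le C\big(x^{-3/2}+n^{-1/2}\big).
$$

The rate $\delta_n$ therefore holds simultaneously for all local maximizers, for the limits of Turnbull's algorithm described above, and for the output of Section 2.2 with $\eta=n^{-2/3}$. The theorem does not require the NPMLE to exist.

The rate $n^{-1/3}$ cannot be improved under these assumptions, because they include ordinary current status data. Take $B=\mathbb R$ and one inspection time uniform on $[1/4,3/4]$. The usual Assouad argument, applied to perturbations of the uniform distribution function by bumps of height and width of order $n^{-1/3}$, gives the matching lower bound.

Theorem 3 is proved in Appendix A.4 by integrating (1) against $F_0$. This extends van de Geer's argument for convex models [23, 24]. Truncation introduces the unknown weights $F_0(B_i)/F(B_i)$, and the main work is to control them without any bound on $F$.

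## 3 A Numerical Example

Consider seven subjects. Five have window $(0,4]$; their events lie in $(0,1]$ twice, in $(1,3]$ twice, and in $(3,4]$ once. The sixth has window $(0,2]$ and an event in $(0,1]$. The seventh has window $(2,4]$ and an event in $(3,4]$. With masses $p_j=F((j-1,j])$ summing to one,
$$
\mathcal L_7=\frac{p_1^3(p_2+p_3)^2p_4^2}{(p_1+p_2)(p_3+p_4)}.
$$

**Table 1.** Two stationary points.

| Point | Masses | Gradient of $\ell_7$ | Likelihood | $F(2)$ |
|---|---|---|---|---|
| $p^*$ | $(12/25,\ 8/25,\ 0,\ 1/5)$ | $(0,0,-15/4,0)$ | $27648/5^{10}\approx0.00283$ | $0.8$ |
| $p^\dagger$ | $(2/5,\ 0,\ 3/10,\ 3/10)$ | $(0,-5/6,0,0)$ | $0.00216$ | $0.4$ |

On the face $p_2=0$, write $s=p_3+p_4$ and $y=p_3/s$. The likelihood there is $(1-s)^2s^3y^2(1-y)^2$, whose only interior critical point is the maximizer $p^\dagger$. The derivative in $p_2$ is negative at $p^\dagger$. Hence $p^\dagger$ is a strict local maximizer and an isolated fixed point of (2).

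The update (2) is continuous near $p^\dagger$ and never decreases the likelihood, so it converges to $p^\dagger$ from all sufficiently close starting values. This limit satisfies the Kuhn–Tucker conditions strictly, yet $p^*$ has a larger likelihood.

## 4 Application to Interval Sampling

Under interval sampling, all windows have the same length $\Delta$. Suppose that, for some $b>0$:

- $F_0$ has a density between $b$ and $1/b$ on $[0,1+\Delta]$;
- $L$ takes values in $[0,1]$ with density at least $b$, and $R=L+\Delta$;
- given $L$, there is one inspection time $U$, with density between $b$ and $1/b$ on $(L,R)$.

**Corollary 1:** Assumptions 1 and 2 hold with $\gamma=2$. Let $J=(t_0,t_1]$ with $0<t_0<t_1<1+\Delta$. Uniformly over $F\in\mathcal S_n(n^{-2/3})$,
$$
\inf_{a\in\mathbb R,\ s>0}\int_J\{a+sF(t)-F_0(t)\}^2dt=O_P(\delta_n^2),\qquad
\sup_{t\in J}|F(t\mid J)-F_0(t\mid J)|=O_P(\delta_n^{2/3}).
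$$

The constants $a$ and $s$ are unavoidable, because the mass outside the range of the windows is not identified. The proof is in Appendix A.5.

## 5 Discussion

Among the combinations of interval censoring and truncation reviewed in Section 1, the one without a concave formulation is computationally intractable. When the model holds and the windows overlap, however, every stationary point obeys the same error bound. A check of (1) is then enough to justify a fitted distribution, and restarts in search of the global maximum are not needed for the rate.

Theorem 3 is compatible with the inconsistency found by Pan and Chappell [18]. An estimator may place far too much mass in a region covered by very few windows. This distorts $F$ itself but has little effect on $H(F)$ or on the quantities in Corollary 1.

Our results have limitations. The reduction for Theorem 1 uses nested windows, so it does not decide the complexity when all windows have equal length. Theorem 3 excludes exactly observed event times and windows of arbitrarily small probability. We do not claim that the logarithmic factor for $\gamma=2$ or the uniform rate in Corollary 1 is sharp, and we do not derive limit distributions.

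## Appendix

### A.1 Regularity Assumptions

1. There are a set $\mathcal B$ of windows with $P(B\in\mathcal B)=1$, an integer $m\ge1$ and a constant $c\in(0,1]$ with the following property. For every $B_0\in\mathcal B$ and independent subjects $1,\dots,m$, almost surely
$$
P\{A_j\subset B_{j-1}\text{ and }F_0(A_j)\ge c\text{ for }j=1,\dots,m\mid B_m\}\ge c.
$$
2. There are $K$ and $\gamma\ge2$ such that $P\{F_0(A)\le\sigma\}\le K\sigma^\gamma$ for all $\sigma>0$.

Assumption 1 is a population version of the connectivity condition for existence and uniqueness of the NPMLE with exact data [26, 27]. It implies that $F_0(B_0)\ge c$ and $P(A\subset B_0)\ge c$ for every $B_0\in\mathcal B$. The value $\gamma=2$ in Assumption 2 is typical when inspection times have a bounded density and may approach each other or the ends of the window.

### A.2 Hardness: Proof of Theorem 1

Membership in $\exists\mathbb R$ follows by writing the problem as polynomial inequalities in the cell masses, with auxiliary variables for partial products. For hardness we use two known results.

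- It is $\exists\mathbb R$-complete to decide whether a system of equations of the forms $\xi_a=1$, $\xi_a+\xi_b=\xi_c$ and $\xi_a\xi_b=1$ has a solution with all variables in $[1/2,2]$ [1].
- It is NP-complete to decide whether Boolean variables can be set so that exactly one is true in each of a given list of triples [8, problem LO4].

We encode any system with $N$ variables in $[1/2,2]$ and at most $N$ equations of the following types:

(i) $\xi_a=\kappa$, with $\kappa\in\{1/2,1,5/4\}$;

(ii) $\xi_a+\xi_b=s\xi_c$, with $s\in\{1,2\}$;

(iii) $\xi_a\xi_b=1$.

*Blocks of observations.* Let $x(t)$ be a positive multiple of $F((0,t])$, and write $x_{jk}=x(t_j)-x(t_k)$. The *deficit* of a block is the difference between its maximal and its actual log-likelihood.

A *ratio block* on $t_1<t_2<t_3$ has a rational parameter $\theta\in(0,1)$, with denominator $k$. It consists of $k$ subjects with window $(t_1,t_3]$. Of these, $k\theta$ have events in $(t_1,t_2]$ and the rest in $(t_2,t_3]$. Its likelihood is maximal exactly when $x_{21}/x_{31}=\theta$. By Pinsker's inequality, its deficit is at least $2(x_{21}/x_{31}-\theta)^2$.

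A *harmonic block* on $t_1<t_2<t_3<t_*<t_4$ consists of five subjects:

| Window | Event intervals |
|---|---|
| $(t_1,t_3]$ | $(t_1,t_2]$ and $(t_2,t_3]$ |
| $(t_2,t_4]$ | $(t_3,t_4]$ and $(t_*,t_4]$ |
| $(t_1,t_4]$ | $(t_1,t_*]$ |

Put $\lambda=x_{21}x_{43}/(x_{31}x_{42})$ and $\pi=x_{*1}/x_{41}$. Since $x_{31}x_{42}=x_{21}x_{43}+x_{32}x_{41}$, the likelihood of the block is
$$
\frac{x_{21}x_{32}x_{43}x_{4*}x_{*1}}{x_{31}^2x_{42}^2x_{41}}=\lambda(1-\lambda)\,\pi(1-\pi).
$$
Its maximum is $1/16$, attained exactly when $\lambda=\pi=1/2$. Its deficit is at least $-\log\{4\lambda(1-\lambda)\}\ge(2\lambda-1)^2$, where
$$
2\lambda-1=\frac{x_{21}x_{43}-x_{32}x_{41}}{x_{31}x_{42}}. \tag{3}
$$
Both kinds of block are of current status type.

*The data set.* A *marker* is an affine function $z(\xi)$, and its *time* is $z(1,\dots,1)$. A block placed on markers uses their times. Equal constant markers are identified. Let $M=250N$.

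1. Take the constant markers $0$ and $M$. For each variable $v=1,\dots,N$, take the *main marker* $3v-\xi_v$ and the constants $3v-2$ and $3v-1/2$.
2. If equation $r$ has type (i), place a ratio block with $\theta=(3a-\kappa)/M$ on the markers $0$, $3a-\xi_a$, $M$.
3. If equation $r$ has type (ii), let $h=200N+20r$. Place a ratio block with $\theta=1/2$ on the markers
$$
h+\xi_a,\qquad h+3+s\xi_c/2,\qquad h+6+\xi_b.
$$
4. If equation $r$ has type (iii), let $h=200N+20r$. Place a harmonic block on the markers
$$
h-1,\quad h+\xi_a/8,\quad h+1,\quad h-\tfrac12+4\xi_b,\quad h+8\xi_b.
$$
5. Call the nonconstant markers in steps 3 and 4, other than $h-\frac12+4\xi_b$, *copies*. Each copy has the form $h'+\sigma\xi_v$ with $\sigma\in\{1/8,1/2,1,8\}$. For each copy, take the constant marker $y=(3v\sigma+h')/(1+\sigma)$. Place a ratio block with $\theta=1/(1+\sigma)$ on the main marker of $v$, the marker $y$ and the copy. For all $\xi$,
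$$
y=(1-\theta)(3v-\xi_v)+\theta(h'+\sigma\xi_v). \tag{4}
$$
6. For every constant marker $y\in(0,M)$, place a ratio block with $\theta=y/M$ on $0,y,M$.

There are $O(N)$ blocks. Every $\theta$ has denominator at most $36M$, so there are $n_0=O(N^2)$ subjects. Let $\tau$ be the product of the maxima of the blocks. It is a rational number of polynomial length, and $\mathcal L_{n_0}\le\tau$ everywhere.

**Lemma 1:** If the system has a solution, then $\mathcal L_{n_0}(F)=\tau$ for some $F$. Conversely, suppose $\ell_{n_0}(F)\ge\log\tau-\zeta$ and $e:=M\sqrt\zeta\le1$. Then some $\xi\in[1/2-e,\,2+e]^N$ satisfies every equation up to an error $C_0e$, where $C_0$ is an absolute constant.

*Proof.* For $\xi\in[1/2,2]^N$, the markers other than $0$ and $M$ fall into disjoint ranges:

- those of variable $v$ lie in $[3v-2,\,3v-1/2]$;
- the constants of step 5 lie in $(22N,\,200N+19)$, because $1/9\le\theta\le8/9$;
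- those of equation $r$ lie in $[h-1,\,h+16]\subset[200N+19,\,M)$.

Within each range, the order of the markers does not depend on $\xi$. The values $z(\xi)$ are thus in the same weak order as the times, and they increase strictly within each block. So there is a distribution $F$ on $(0,M]$ for which $x(t)=MF((0,t])$ equals $z(\xi)$ at the time of every marker $z$.

For this $F$, the blocks of steps 5 and 6 have zero deficit. In step 4 we have $\pi=1/2$, and the numerator of (3) is
$$
(1+\xi_a/8)(8\xi_b-1)-(1-\xi_a/8)(8\xi_b+1)=2(\xi_a\xi_b-1). \tag{5}
$$
Hence, if $\xi$ solves the system, the blocks of steps 2–4 also have zero deficit. This proves the first claim.

For the converse, let $x(t)=MF((0,t])/F((0,M])$. Every deficit is at most $\zeta$, so every ratio block gives
$$
|x(t_2)-(1-\theta)x(t_1)-\theta x(t_3)|\le e. \tag{6}
$$
In particular, $|x(y)-y|\le e$ for each constant marker $y$. Define $\xi_v=3v-x(3v-1)$. Since $x$ is nondecreasing, the two neighbouring constants give $\xi_v\in[1/2-e,\,2+e]$.

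By (4), (6) and $\theta\ge1/9$, the value of $x$ at the time of each copy is within $18e$ of $h'+\sigma\xi_v$. Equations of types (i) and (ii) now hold up to $O(e)$ by (6).

In a harmonic block, $x_{31}$ and $x_{42}$ are bounded by absolute constants. Since $|2\lambda-1|\le\sqrt\zeta\le e$, the numerator of (3) is $O(e)$. That numerator differs from (5) by $O(e)$, so equations of type (iii) hold up to $O(e)$. ∎

Lemma 1 with $\zeta=0$ proves part (a).

For part (b), take an instance of the Boolean problem. Introduce two variables fixed at $5/4$ and $1/2$ by equations of type (i). For each Boolean variable $v$, and for each triple $\{a,b,c\}$ with a new variable $\omega$, impose
$$
\xi_v\xi_v'=1,\qquad \xi_v+\xi_v'=2\cdot\tfrac54,\qquad \xi_a+\xi_b=2\omega,\qquad \xi_c'+\tfrac12=2\omega.
$$
A valid assignment gives a solution, with $\xi_v=2$ for true and $\xi_v=1/2$ for false.

Conversely, errors of order $e$ in these equations imply
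$$
(\xi_v-\tfrac12)(\xi_v-2)=O(e),\qquad \xi_a+\xi_b+\xi_c=3+O(e).
$$
If $e$ is below a small absolute constant, rounding each $\xi_v$ to $\{1/2,2\}$ gives a valid assignment. By Lemma 1, the supremum of $\ell_{n_0}$ is therefore either $\log\tau$ or at most $\log\tau-c_0M^{-2}$, according to whether a valid assignment exists. Here $c_0>0$ is absolute.

Now repeat every observation $k$ times, where $k$ is the least integer with $k^\varepsilon>2n_0M^2/c_0$. The sample size $n=kn_0$ is polynomial in $N$, and the gap $kc_0M^{-2}$ exceeds $2n^{1-\varepsilon}$. ∎

### A.3 Running Time: Proof of Theorem 2

For a positive vector $p$ with sum $|p|$, let
$$
\Phi(p)=\ell_n(p)+\frac1d\sum_j\log\frac{p_j}{|p|}.
$$
This function is scale invariant and nonpositive. At the starting value it is at least $-(n+1)\log d$.

Let $|p|=1$ and $r_j=\tilde p_j/p_j$. Apply Jensen's inequality to each $\log\{\tilde p(A_i)/p(A_i)\}$. Apply $\log y\le y-1$ to each $\tilde p(B_i)/p(B_i)$ and to $|\tilde p|$. This gives
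$$
\Phi(\tilde p)-\Phi(p)\ge\sum_j\{a_j\log r_j-b_j(\tilde p_j-p_j)\}=\sum_ja_j\Big(\log r_j-1+\frac1{r_j}\Big).
$$
All terms on the right are nonnegative, and $a_j\ge1/d$. If the algorithm does not stop, then some $r_j>1+\eta$, and the gain is at least
$$
\frac1d\int_0^\eta\frac{y\,dy}{(1+y)^2}\ge\frac{\eta^2}{8d}.
$$
This proves the bound on the number of iterations. At termination, $n\alpha_j\le(1+\eta)(n\beta_j+1)$ for all $j$. This implies (1), because $(1+\eta)/n\le\eta$.

After the endpoints have been sorted once, each iteration takes $O(n)$ operations by cumulative sums. Polynomial bit length also suffices. Rounding each new iterate to relative error $\eta^2/(Cnd)$, for a large absolute constant $C$, loses at most half the guaranteed gain. The lower bound on $\Phi$ keeps every $p_j\ge d^{-d(n+1)}$. ∎

### A.4 Consistency and Rate: Proof of Theorem 3

We write $P$ and $\mathbb P_n$ for the true and empirical expectations over $(A,B)$. Outer probabilities are used where needed. The constant $C$ may change from line to line.

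For a finite measure $G$ and an interval $I$ with $F_0(I)>0$, put $s_I=G(I)/F_0(I)$. Let $\mathcal G$ be the class of finite measures with $\inf_{B\in\mathcal B}s_B=1$. For $G\in\mathcal G$, define
$$
z=\frac{s_A}{s_B},\qquad \psi_G=\frac{(1-z)^2}{1+s_A},\qquad
g_G=\Big(1+\frac1{s_B}\Big)\frac{1-z}{1+s_A}=\frac{1-z}{s_B}+\psi_G,
$$
and let $\mu(G)=Pg_G$.

The quantity $\nu(D)=E(1-z\mid D)$ is the total $G(\cdot\mid B)$-mass of the $F_0$-null members of $\mathcal A$, so $\nu(D)\ge0$. Since $s_B\ge1$, it follows that
$$
|g_G|\le2,\qquad P\psi_G\le\mu(G),\qquad Pg_G^2\le4P\psi_G\le4\mu(G). \tag{7}
$$

*Step 1: A basic inequality.* Let $E_n$ be the event that every window in $\mathcal B$ contains some $A_i$. The sets $\{A\subset B_0\}$, $B_0\in\mathcal B$, are quadrants in the endpoints of $A$. They form a Vapnik–Chervonenkis class, and each has probability at least $c$. Hence $E_n$ holds eventually almost surely, and $P(E_n^c)\le Cn^{-1/2}$.

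On $E_n$, any $F\in\mathcal S_n(\eta)$ satisfies $\inf_{B\in\mathcal B}F(B)\ge\min_iF(A_i)>0$. Thus $G=\kappa F$ lies in $\mathcal G$ for some $\kappa>0$. Moreover $\kappa\ge G(B)\ge F_0(B)\ge c$ for any $B\in\mathcal B$. Integrating (1) against $F_0$ and dividing by $\kappa$ gives
$$
\mathbb P_n\Big(\frac1{s_A}-\frac1{s_B}\Big)\le\eta\,\mathbb P_n\frac1{s_B}+\frac\eta\kappa\le\eta\Big(1+\frac1c\Big).
$$
When $s_A>0$,
$$
g_G=\Big(\frac1{s_A}-\frac1{s_B}\Big)\frac{1+1/s_B}{1+1/s_A}\le\frac1{s_A}-\frac1{s_B},
$$
because the second factor is below one exactly when the first is positive. Therefore
$$
\mathbb P_ng_G\le\eta(1+1/c). \tag{8}
$$

*Step 2: Removing the weights.* We show that
$$
H^2(G)\le C\mu(G)\quad\text{for all }G\in\mathcal G. \tag{9}
$$
Choose $B_0\in\mathcal B$ with $s_{B_0}\le2$, so that $G(B_0)\le2$. Put $\Lambda_j=2(2/c)^j$ and $\Lambda=\Lambda_m$. By Assumption 1, the chain event in that assumption occurs together with $G(B_m)>\Lambda$ with probability at least $cP\{G(B)>\Lambda\}$.

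On this joint event, let $j\ge1$ be the first index with $G(B_j)>\Lambda_j$. Then
$$
s_{A_j}\le G(B_{j-1})/c\le\Lambda_j/2,\qquad s_{B_j}>\Lambda_j.
$$
Subject $j$ therefore has $z\le1/2$ and $\psi_G\ge1/(4\Lambda)$. A union bound, Markov's inequality and (7) give
$$
cP\{G(B)>\Lambda\}\le4m\Lambda\,\mu(G). \tag{10}
$$

If instead $G(B)\le\Lambda$, then $s_B\le S:=\Lambda/c$. In that case
$$
\psi_G\ge\frac{(1-z)^2}{S(1+z)}\ge\frac{(1-\sqrt z)^2}{S},
$$
and so
$$
E(g_G\mid D)\ge\frac{\nu(D)+E\{(1-\sqrt z)^2\mid D\}}{S}=\frac{h_G^2(D)}{S}.
$$
For every design, $E(g_G\mid D)\ge0$ and $h_G^2(D)\le2$. Combining these bounds with (10) proves (9).

*Step 3: Entropy.* Put $u_G(I)=1/(1+s_I)$. With $u=u_G(A)$ and $v=1/s_B=u_G(B)/\{1-u_G(B)\}$, we have
$$
g_G=(1+v)\{(1+v)u-v\}.
$$
This is a Lipschitz function of $(u_G(A),u_G(B))\in[0,1]\times[0,1/2]$. It therefore suffices to bracket $u_G(I)$, over all finite measures $G$, for $I=A$ and for $I=B$. Since $F_0(B)\ge F_0(A)$, Assumption 2 applies to both.

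Assign $I=(a,b]$ to stratum $(l,k)$, where $l\ge1$, if
$$
2^{-l}<F_0(I)\le2^{1-l}
$$
and $k$ is the least integer with $F_0(a)<k2^{-l}<F_0(b)$. Let $\pi_{lk}$ be the probability of this stratum. Fix a point $t_{lk}$ with $F_0(t_{lk})=k2^{-l}$. On the stratum, $a<t_{lk}<b$ and
$$
u_G(I)=\frac{\omega}{\omega+X+Y},
$$
where
$$
\omega=2^lF_0(I)\in(1,2],\qquad X=2^lG((a,t_{lk}]),\qquad Y=2^lG((t_{lk},b]).
$$

The derivative of $u_G(I)$ in $X$ has absolute value at most $2/(1+X)^2$, and likewise for $Y$. Hence $u_G(I)$ is $2$-Lipschitz in each of $X/(1+X)$ and $Y/(1+Y)$. These are monotone functions of $a$ and of $b$, respectively, with values in $[0,1]$, however large $G$ is.

Monotone functions with values in $[0,1]$ have $L_2(Q)$ bracketing entropy at most $C/\epsilon$ for every probability measure $Q$ [25, Theorem 2.7.5]. Brackets of $L_2(P)$ size $\epsilon_{lk}$ on stratum $(l,k)$ therefore have entropy at most $C\pi_{lk}^{1/2}/\epsilon_{lk}$.

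Given $\epsilon\in(0,1]$, take the least $l_0\ge1$ with $P\{F_0(I)\le2^{-l_0}\}\le\epsilon^2$. Use the bracket $[0,1]$ on all strata with $l>l_0$. On the remaining strata of positive probability, choose
$$
\epsilon_{lk}^2=\epsilon^2\pi_{lk}^{1/3}/V,\qquad V=\sum_{l\le l_0}\sum_k\pi_{lk}^{1/3}.
$$
The combined brackets have size at most $\sqrt2\,\epsilon$ and entropy at most $CV^{3/2}/\epsilon$. This is finite even without Assumption 2.

Under Assumption 2, $l_0\le C\log(e/\epsilon)$. Each level $l$ has at most $2^l$ strata, so Hölder's inequality gives
$$
V\le\sum_{l\le l_0}2^{2l/3}\big(K2^{\gamma(1-l)}\big)^{1/3}.
$$
This is bounded if $\gamma>2$, and is at most $Cl_0$ if $\gamma=2$. Consequently,
$$
\log N_{[\,]}\big(\epsilon,\{g_G:G\in\mathcal G\},L_2(P)\big)\le
\begin{cases}C\epsilon^{-1},&\gamma>2,\\ C\epsilon^{-1}\{\log(e/\epsilon)\}^{3/2},&\gamma=2.\end{cases} \tag{11}
$$

*Step 4: Conclusion.* Finite bracketing numbers imply $\sup_{\mathcal G}|(\mathbb P_n-P)g_G|\to0$ almost surely [25, Theorem 2.4.1]. Since $H(F)=H(\kappa F)$, part (a) follows from (8) and (9).

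For part (b) we use [25, Lemma 3.4.2]. For a class with $|g|\le2$ and $Pg^2<\rho^2$, it states that
$$
E\sup|(\mathbb P_n-P)g|\le C\Big\{\frac{J(\rho)}{\sqrt n}+\frac{J(\rho)^2}{n\rho^2}\Big\},\qquad J(\rho)=\int_0^\rho\sqrt{1+\log N_{[\,]}(\epsilon)}\,d\epsilon.
$$
For $\delta_n\le\delta\le3$, (11) gives $J(3\delta)\le C\sqrt n\,\delta_n^{3/2}\delta^{1/2}$. By (7),
$$
E\sup_{\mu(G)\le\delta^2}|(\mathbb P_n-P)g_G|\le C\delta_n^{3/2}\delta^{1/2}.
$$

Apply Markov's inequality on each shell $4^jx^2\delta_n^2<\mu(G)\le4^{j+1}x^2\delta_n^2$, $j\ge0$. Since $\mu\le2$, every nonempty shell is covered by the preceding bound. We obtain
$$
P\big\{\exists G\in\mathcal G:\ \mu(G)>x^2\delta_n^2,\ \mathbb P_ng_G\le\mu(G)/2\big\}\le C\sum_{j\ge0}(2^jx)^{-3/2}\le Cx^{-3/2}.
$$
Outside this event and on $E_n$, (8) gives $\mu(G)\le x^2\delta_n^2+2\eta(1+1/c)$ for the multiple $G\in\mathcal G$ of every $F\in\mathcal S_n(\eta)$. Part (b) follows from (9). ∎

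### A.5 Interval Sampling: Proof of Corollary 1

*The assumptions.* Let $\mathcal B=\{(L,L+\Delta]:L\in[0,1]\}$ and $m=\lceil8/\Delta\rceil$. Given $L_0$ and $L_m$, with probability bounded away from zero every intermediate $L_j$ lies within $\Delta/16$ of $L_0+j(L_m-L_0)/m$. Consecutive left endpoints then differ by at most $\Delta/4$.

With conditional probability at least $b\Delta/2$, the time $U_j$ lies in the middle half of $B_j$. Both of the resulting intervals then have $F_0$-mass at least $b\Delta/4$, and one of them lies in $B_{j-1}$. The event falls in that interval with conditional probability at least $b\Delta/4$. This verifies Assumption 1.

An interval of $F_0$-mass at most $\sigma$ arises only if $U$ is within $\sigma/b$ of an end of the window. The event then falls in it with probability at most $\sigma/(b\Delta)$. Hence $P\{F_0(A)\le\sigma\}\le2\sigma^2/(b^3\Delta)$, which is Assumption 2 with $\gamma=2$.

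*The error bounds.* By Theorem 3, it suffices to treat a fixed $F$ for which $H=H(F)$ is small. Choose a compact interval $J'\subset(0,1+\Delta)$ containing $[t_0,t_1]$ in its interior. Divide $[0,1]$ into equal pieces whose length is less than both $\Delta/4$ and the distance from $J'$ to $\{0,1+\Delta\}$.

By Markov's inequality, piece $j$ contains a point $L_j$ with $E\{h_F^2(D)\mid L=L_j\}\le CH^2$. The corresponding windows $B_j$ cover $J'$, and consecutive ones overlap in length at least $\Delta/2$. For small $H$, each has $F(B_j)>0$.

Since $|F(U\mid B)-F_0(U\mid B)|\le h_F(D)$, on $B_j$ we can write
$$
F=a_j+s_j(F_0+r_j),\qquad s_j=F(B_j)/F_0(B_j),\qquad \|r_j\|_{L_2(B_j)}\le CH.
$$
The functions $1$ and $F_0$ are uniformly linearly independent in $L_2$ on the overlaps. Comparing consecutive representations therefore gives
$$
|a_j-a_{j+1}|+|s_j-s_{j+1}|\le CH\max(s_j,s_{j+1}).
$$
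The number of windows is fixed. Hence $\tilde F=(F-a_1)/s_1$ satisfies $\|\tilde F-F_0\|_{L_2(J')}\le CH$, which is the first claim.

Finally, $\tilde F$ is monotone and $F_0$ is Lipschitz. An error of size $y$ at a point of $[t_0,t_1]$ thus forces an error of at least $y/2$ on an adjacent subinterval of $J'$, of length at least a constant times $\min(y,1)$. It follows that $\sup_{[t_0,t_1]}|\tilde F-F_0|\le CH^{2/3}$. The second claim follows from
$$
F(t\mid J)=\frac{\tilde F(t)-\tilde F(t_0)}{\tilde F(t_1)-\tilde F(t_0)}.\qquad ∎
$$
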